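# Which Kernels Polarize? Characterization, Speed and Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nasser determined the binary operations that polarize every channel in the multilevel sense. He left the same question open for nonlinear kernels of arbitrary size, and he conjectured that only quasigroup operations have exponent $\frac12$. We give finite necessary and sufficient conditions for polarization in two classes. The first consists of the systematic kernels over any alphabet, which include Nasser's kernels and all linear kernels over finite fields. The second consists of all binary kernels. In both classes, a kernel that polarizes does so polynomially fast in the block length, uniformly over all channels. We determine the exponent of every polarizing systematic kernel and prove Nasser's conjecture. For arbitrary kernels we prove a necessary and sufficient condition that is dynamical rather than finite, and we show that the obstruction governing the two classes does not explain all failures of polarization.

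## I. Introduction

Arıkan [1] discovered polarization for addition in $\mathbb F_2$, and Şaşoğlu, Telatar and Arıkan [2] extended it to prime alphabets. On other alphabets the synthetic channels may approach intermediate levels. Polarization in this multilevel sense was proved for $\mathbb Z_{2^r}$ by Park and Barg [3], for Abelian groups by Sahebi and Pradhan [4], and for quasigroups by Nasser and Telatar [5]. Nasser [6], [7] then showed that a binary operation is polarizing exactly when it is uniformity preserving and has a strongly ergodic right-inverse. His proof does not bound the speed of convergence. He also showed that the exponent is at most $\frac12$, conjectured that equality forces a quasigroup [7, Conjecture 1], and asked for a characterization of all polarizing nonlinear transformations.

Among larger kernels, the linear ones that give two-level polarization were characterized by Korada, Şaşoğlu and Urbanke [8] over $\mathbb F_2$ and by Mori and Tanaka [9] over finite fields. For nonlinear kernels, Mori and Tanaka [10] and Presman et al. [11] gave sufficient conditions. The upper and lower bounds on the exponent in [10] need not agree on nonbinary alphabets. Polynomial speed is known for Arıkan's kernel [12], [13], for addition modulo a prime [14], and for linear kernels over prime fields [15]; see also [16] for finite fields. We know of no corresponding result for multilevel polarization of arbitrary channels.

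Section II fixes the definitions. Section III characterizes the polarizing systematic kernels and shows that they polarize polynomially fast (Theorem 1). This extends the main theorem of [7] to every kernel size and strengthens it for operations. The proof does not use the theory developed in [6]. Section IV does the same for all binary kernels (Theorem 2). Section V determines the exponent (Theorem 3) and proves Nasser's conjecture (Theorem 4). Section VI gives a criterion for arbitrary kernels (Theorem 5), and constructs kernels for which polarization depends on the real roots of a prescribed polynomial (Theorem 6).

## II. Preliminaries

The input alphabet $\mathcal X$ has $q\ge2$ letters, inputs are uniform, and logarithms are in base two. Output alphabets are finite except in Section VI.

### A. Easy channels

**Notation 1.** For a channel $W$ with input $X$ and output $Y$, put $I(W)=I(X;Y)$ and $H(W)=H(X|Y)$. Let $P_e(W)$ be the ML error probability. The *posteriors* of $W$ are the conditional laws of $X$ given $Y$. The binary-input channel $W_{x,x'}$ has rows $W(\cdot|x)$ and $W(\cdot|x')$.

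For a binary-input channel $V$, let $Z(V)=\sum_y\sqrt{V(y|0)V(y|1)}$. The standard bounds in [7, Proposition 4] and Fano's inequality give

$$\tfrac12(1-Z)\le I\le 1-Z^2\le 2(1-Z),\qquad P_e\ge\tfrac14Z^2,\qquad P_e\le\tfrac18\ \Rightarrow\ I>0.45. \tag{1}$$

The Hellinger distance $\sqrt{1-Z(W_{x,x'})}$ satisfies the triangle inequality. If a uniform bit $\xi$ is sent independently through $V$ and $V'$, with outputs $Y$ and $Y'$, we write $J(V,V')=I(\xi;Y|Y')$.

**Lemma 1.**

1. $J(V,V')\ge 2P_e(V')I(V)$.
2. Suppose that $P_e(V')\le\epsilon$, and that for each $u\in\{0,1\}$ there is an event $E_u$ with $V(E_u|u)\ge\frac14$ and $V(E_u|1-u)\le2\epsilon$. Then $H(V')\le4J(V,V')+9\epsilon$.

*Proof.* See the Appendix. ∎

**Notation 2.** A pair of letters is *inside* a partition $\mathcal H$ of $\mathcal X$ if both letters lie in one block. Otherwise it is *separated*. The partition *generated* by a set of pairs is the finest one having all of them inside. A partition is *balanced* if its blocks have equal sizes. With $\bar X$ the block containing $X$, put

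$$A_{\mathcal H}(W)=H(\bar X|Y),\qquad B_{\mathcal H}(W)=I(X;Y|\bar X),\qquad D_{\mathcal H}=A_{\mathcal H}+B_{\mathcal H}.$$

If $\mathcal H$ is balanced, then

$$I(W)=\log|\mathcal H|-A_{\mathcal H}(W)+B_{\mathcal H}(W). \tag{2}$$

**Lemma 2.** There is a constant $C$ depending only on $q$ such that

$$\frac2q\max_{\text{separated}}H(W_{x,x'})\le A_{\mathcal H}(W)\le C\max_{\text{separated}}H(W_{x,x'}),\qquad B_{\mathcal H}(W)\le C\max_{\text{inside}}\big(1-Z(W_{x,x'})\big).$$

*Proof.* See the Appendix. ∎

**Definition 1** ([7]). Let $\mathcal B$ be a random $L$-element subset of $\mathcal X$ that contains each letter with probability $L/q$. The channel $W_{\mathcal B}$ encodes $L$ messages by the letters of $\mathcal B$, sends the letter through $W$, and reveals $\mathcal B$ to the receiver. We call $W$ *$\delta$-easy* if, for some $L$ and $\mathcal B$,

$$|I(W)-\log L|<\delta\quad\text{and}\quad I(W_{\mathcal B})>\log L-\delta.$$

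It is *$(\delta,\epsilon)$-easy* if in addition $P_e(W_{\mathcal B})<\epsilon$.

**Lemma 3.** If $\mathcal H$ is balanced and $D_{\mathcal H}(W)<\delta$, then $W$ is $(\delta,\epsilon)$-easy for every $\epsilon>\sum_{\text{separated}}Z(W_{x,x'})$.

*Proof.* As in [7], form $\mathcal B$ by drawing one uniform letter from each block. The transmitted letter is uniform and the message is its block. Hence $I(W_{\mathcal B})\ge\log|\mathcal H|-A_{\mathcal H}(W)$, and (2) gives the other inequality. For the error probability, decode to the block of the most likely letter and apply the union bound. ∎

### B. Polarization process

A *kernel* of size $\ell$ is a bijection $g:\mathcal X^\ell\to\mathcal X^\ell$. Let $U_1^\ell$ be uniform, and send the letters of $X_1^\ell=g(U_1^\ell)$ through independent copies of $W$, with outputs $Y_1^\ell$. The synthetic channel $W^{(i)}$ has input $U_i$ and output $(Y_1^\ell,U_1^{i-1})$. The chain rule gives the conservation property $\sum_iI(W^{(i)})=\ell I(W)$.

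For a word $s=s_1\cdots s_n$ over $\{1,\dots,\ell\}$, put $W^s=(\cdots(W^{(s_1)})\cdots)^{(s_n)}$. Let $S_1,S_2,\dots$ be independent uniform indices, and put $W_n=W^{S_1\cdots S_n}$.

**Definition 2.** The kernel is *polarizing* if $\mathbb P[W_n\text{ is }\delta\text{-easy}]\to1$ for every $W$ and every $\delta>0$. It *polarizes polynomially fast* if there are $C$ and $\rho<1$, depending only on $g$, such that

$$\mathbb P[W_n\text{ is not }\delta\text{-easy}]\le C\rho^n/\sqrt\delta\qquad\text{for all }W,\ n,\ \delta.$$

Here $\rho^n$ is a negative power of the block length $\ell^n$.

**Definition 3.** Put $\Delta_m(W)=\max_{|s|=m}|I(W^s)-I(W)|$. By conservation, this is nondecreasing in $m$. The channel $W$ is *inert* if $\Delta_m(W)=0$ for all $m$.

**Remark 1.** If the capacities of the inert channels contain a nondegenerate interval, then $g$ is not polarizing. Indeed, one of these capacities is not the logarithm of an integer.

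## III. Polarizing Systematic Kernels

### A. Residues

**Definition 4.** A kernel is *systematic* if, after a fixed reordering of the coordinates of $x=g(u)$, the map $x\mapsto(u_1^i,x_{i+1}^\ell)$ is a bijection for every $i$. Equivalently, there are permutations $\sigma_{i,a,b}$ of $\mathcal X$ such that

$$u_i=\sigma_{i,a,b}(x_i),\qquad\text{where }a=u_1^{i-1}\text{ and }b=x_{i+1}^\ell.$$

Every choice of these permutations defines a systematic kernel.

The kernel $(u_1,u_2)\mapsto(u_1*u_2,u_2)$ of a uniformity preserving operation is systematic. So is every invertible matrix over a finite field, by Gaussian elimination with pivoting.

**Definition 5.** Let $\Sigma_i$ be the set of all $\sigma_{i,a,b}$, and let $\Gamma$ be the group of pairs of permutations generated by $\bigcup_i\Sigma_i\times\Sigma_i$. A *slice* is a family $(\tau_z)_{z\in\mathcal X}$ obtained from $\sigma_{i,a,b}$ by fixing $i$, $a$ and all entries of $b$ but one, which is set to $z$. The pair $(z,z')$ *masks* the pair $(x,x')$ if

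$$\tau_{\gamma'z}(\gamma x)=\tau_{\gamma'z'}(\gamma x')$$

for some slice $\tau$ and some $(\gamma,\gamma')\in\Gamma$.

The *residue* $\mathcal K_{\mathcal H}$ is the partition generated by the pairs masked by pairs inside $\mathcal H$. We call $\mathcal H$ *stable* if $\mathcal K_{\mathcal H}=\mathcal H$. The kernel is *strongly ergodic* if no partition has a residue strictly finer than itself.

The last three terms are borrowed from [6], where the corresponding notions for operations are defined differently. The partition into singletons is always stable.

**Lemma 4.**

1. If $(\gamma,\gamma')\in\Gamma$, then $\gamma\mathcal K_{\mathcal H}=\mathcal K_{\gamma'\mathcal H}=\gamma'\mathcal K_{\mathcal H}$. Thus all members of $\Sigma_i$ carry a residue $\mathcal K$ to the same residue $\mathcal K^{(i)}$, which is stable if $\mathcal K$ is.
2. If a set of pairs generates $\mathcal H$, then the pairs that they mask generate $\mathcal K_{\mathcal H}$.
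3. If every $(b_j,b'_j)$ masks only pairs inside $\mathcal K$, then $\sigma_{i,a,b}^{-1}\sigma_{i,a,b'}$ maps each block of $\mathcal K$ to itself.
4. If $g$ is strongly ergodic, then every stable partition is balanced.

*Proof.* 1) Since $\Gamma$ is a group, $(z,z')$ masks $(x,x')$ if and only if $(\gamma'z,\gamma'z')$ masks $(\gamma x,\gamma x')$. This gives the first equality. The pairs $(\gamma,\gamma)$ and $(\gamma',\gamma')$ also belong to $\Gamma$, as one checks on generators. This gives the second.

2) Suppose that $\tau_{\gamma'z}(\gamma x)=\tau_{\gamma'z'}(\gamma x')=u$. Join $z$ to $z'$ by a chain $(z_t)$ of generating pairs, and put $x_t=\gamma^{-1}\tau_{\gamma'z_t}^{-1}(u)$. Then $(x_t)$ joins $x$ to $x'$, and $(z_t,z_{t+1})$ masks $(x_t,x_{t+1})$.

3) Change $b$ into $b'$ one entry at a time.

4) The residue of $\{\mathcal X\}$ must be $\{\mathcal X\}$. If $(x,x')$ is masked, then $x'=\pi x$ with $\pi=\gamma^{-1}\tau_{\gamma'z'}^{-1}\tau_{\gamma'z}\gamma$, and $(\pi,\mathrm{id})\in\Gamma$. So the group $\{\pi:(\pi,\mathrm{id})\in\Gamma\}$ is transitive on $\mathcal X$. By 1), it permutes the blocks of every residue. ∎

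**Remark 2.** Let $\mathcal R(z,z')$ be generated by the pairs reachable from $(z,z')$ in one or more masking steps. Then $g$ is strongly ergodic if and only if every pair $(z,z')$ is inside $\mathcal R(z,z')$.

Indeed, by Lemma 4(2), $\mathcal R(z,z')$ is the residue of the partition obtained from it by merging the blocks of $z$ and $z'$. Conversely, if $\mathcal K_{\mathcal H}$ is strictly finer than $\mathcal H$, then a pair inside $\mathcal H$ and separated by $\mathcal K_{\mathcal H}$ fails the test.

The masking relation is the closure under $\Gamma$ of an explicit subset of $\mathcal X^4$. The test therefore takes time polynomial in the size of the table of $g$.

### B. Necessary condition

The following obstruction extends the erasure construction of [7].

**Proposition 1.** If a systematic kernel is not strongly ergodic, then the capacities of its inert channels contain a nondegenerate interval.

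*Proof.* Let $\mathcal K$ be any residue. Call a channel *$\mathcal K$-neutral* if each of its posteriors $p$ has two properties:

- $p$ is constant on each block of $\mathcal K$;
- any two letters in the support of $p$ mask only pairs inside $\mathcal K$.

Let $W$ be $\mathcal K$-neutral. Condition on $Y_1^\ell$, and let $p_1,\dots,p_\ell$ be the posteriors. We claim that $U_1^i,X_{i+1},\dots,X_\ell$ are independent for every $i$. Assume this for $i-1$. Given $U_1^{i-1}=a$ and $X_{i+1}^\ell=b$, the law of $U_i$ is the image of $p_i$ under $\sigma_{i,a,b}$. By Lemma 4(3), this law is the same for all $b$ of positive probability. This proves the claim for $i$.

It also shows that the posterior of $W^{(i)}$ is the image of $p_i$ under a member of $\Sigma_i$. Hence $I(W^{(i)})=I(W)$. By Lemma 4(1) and the invariance of masking, $W^{(i)}$ is $\mathcal K^{(i)}$-neutral. By induction, $W$ is inert.

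Now suppose that $\mathcal K=\mathcal K_{\mathcal H}$ is strictly finer than $\mathcal H$. Consider the channel that reveals the $\mathcal K$-block of the input with probability $\epsilon$, reveals its $\mathcal H$-block otherwise, and indicates which case occurred. It is $\mathcal K$-neutral, and its capacity is a nonconstant affine function of $\epsilon$. ∎

### C. Sufficient condition

Constants in this subsection depend only on $g$.

#### Step 1: Masking forces the capacity to move

**Lemma 5.** There are $m$ and $C_1$ such that, for every $W$,

$$J(W_{x,x'},W_{z,z'})\le C_1\Delta_m(W)\qquad\text{whenever }(z,z')\text{ masks }(x,x').$$

*Proof.* We may assume that $z\ne z'$. Suppose first that $\tau_z(x)=\tau_{z'}(x')=u$ for a slice $\tau$. Write $\tau_z=\sigma_{i,a,b}$ and $\tau_{z'}=\sigma_{i,a,b'}$, where $b$ and $b'$ differ only in the entry corresponding to $x_j$. The variables $U_1^i,X_{i+1},\dots,X_\ell$ are independent and uniform, and they determine $X_1^\ell$. Therefore

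$$\sum_{t>i}I(W^{(t)})=I(X_{i+1}^\ell;Y_1^\ell|U_1^i)=(\ell-i)I(W)+I(X_{i+1}^\ell;Y_1^i|U_1^i,Y_{i+1}^\ell).$$

The last term is thus at most $\ell\Delta_1(W)$. It can only decrease if we discard $Y_1^{i-1}$ and condition on the function of $X_{i+1}^\ell$ that identifies $b$ with $b'$ and is otherwise injective.

The event $\{U_1^i=(a,u),\ X_{i+1}^\ell\in\{b,b'\}\}$ has probability $2q^{-\ell}$. On it, $(X_i,X_j)$ is uniform on $\{(x,z),(x',z')\}$, and the other $X_t$ with $t>i$ are constant. Hence

$$2q^{-\ell}J(W_{x,x'},W_{z,z'})\le\ell\Delta_1(W). \tag{3}$$

For the general case we apply (3) to powers of $g$. Let $f$ be a systematic kernel of size $N$, with permutation sets $\Sigma_t^f$. Given an $\ell\times N$ array $(x_{i,t})$, apply $f^{-1}$ to each row and then $g^{-1}$ to each column. Order all entries column by column. This defines the inverse of a kernel $f'$ whose synthetic channels come from one step of $f$ followed by one step of $g$. Entry $(i,t)$ of the result is

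$$\sigma_{i,a,b}(\gamma_ix_{i,t}),\qquad b=(\gamma_jx_{j,t})_{j>i}.$$

Here $a$ consists of the earlier entries in column $t$ of the result, and $\gamma_j\in\Sigma_t^f$ is the permutation used at position $t$ of row $j$.

The $\gamma_j$ are determined by the columns of the result before $t$ and the columns of the array after $t$. These data can be chosen to give any values $\gamma_j\in\Sigma^f_t$. So $f'$ is systematic, with permutation sets $\Sigma_i\Sigma_t^f$. Its slices include $z\mapsto\tau_{\gamma'z}\gamma$ for every slice $\tau$ of $g$ and all $\gamma,\gamma'\in\Sigma_t^f$.

By induction, the $n$-th power of $g$ is systematic, with permutation sets $\Sigma_s=\Sigma_{s_n}\cdots\Sigma_{s_1}$. Since $\Gamma$ is finite, there is an $m$ such that each of its elements lies in $\Sigma_s\times\Sigma_s$ for some $|s|<m$. Apply (3) to the power of order $|s|+1$, and use $\Delta_{|s|+1}\le\Delta_m$. ∎

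#### Step 2: Nearly inert channels are nearly projections

The next inequality is a multilevel counterpart of the entropy sumset inequality of [14]. Its linearity in $\Delta_m$ is what yields polynomial speed.

**Proposition 2.** If $g$ is strongly ergodic, there is a $C_2$ such that every $W$ satisfies

$$\min_{\mathcal H\text{ stable}}D_{\mathcal H}(W)\le C_2\Delta_m(W).$$

*Proof.* Put $\eta=C_1\Delta_m(W)$. Since $D_{\mathcal H}\le\log q$, we may assume that $\eta\le0.1$.

Call a pair $(z,z')$ *confusable* if $P_e(W_{z,z'})>\frac18$. Let $\mathcal H$ be generated by the confusable pairs. If a confusable pair masks $(x,x')$, then Lemmas 1(1) and 5 give

$$I(W_{x,x'})\le4\eta\le0.4.$$

By (1), $(x,x')$ is confusable too. Lemma 4(2) shows that $\mathcal K_{\mathcal H}$ refines $\mathcal H$. Strong ergodicity then makes $\mathcal H$ stable.

Consequently any two letters in one block are joined by a chain of fewer than $q$ pairs, each masked by a confusable pair. By (1) and the triangle inequality, $1-Z(W_{x,x'})\le8q^2\eta$ for every pair inside $\mathcal H$. Lemma 2 gives $B_{\mathcal H}(W)=O(\eta)$.

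If there are no separated pairs, then $A_{\mathcal H}(W)=0$. Otherwise, every separated pair $(z,z')$ masks some separated pair $(x,x')$. If it did not, merging the blocks of $z$ and $z'$ would give a partition strictly coarser than its residue.

Let $\epsilon\le\frac18$ be the largest value of $P_e(W_{z,z'})$ over separated pairs. At a maximizing pair, Lemmas 1(1) and 5 together with (1) give $\eta\ge0.9\epsilon$. For any separated pair $(z,z')$, apply Lemma 1(2), with the ML decision regions of the masked channel $W_{x,x'}$ as events. This yields

$$H(W_{z,z'})\le4\eta+9\epsilon\le14\eta.$$

Lemma 2 gives $A_{\mathcal H}(W)=O(\eta)$. ∎

#### Step 3: The distance to a projection decays geometrically

Let $\mathcal H$ be stable, and let $x=g(u)$ and $x'=g(u')$. Suppose that $u$ and $u'$ agree before position $i$, and that $(x_j,x_j')$ is inside $\mathcal H$ for all $j>i$. Lemma 4(1) and (3) give

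$$(x_i,x'_i)\text{ is inside }\mathcal H\iff(u_i,u'_i)\text{ is inside }\mathcal H^{(i)}. \tag{4}$$

So the $\mathcal H^{(i)}$-block of $U_i$ is determined by $U_1^{i-1}$ and the $\mathcal H$-blocks $\bar X_1^\ell$. It follows that $A_{\mathcal H^{(i)}}(W^{(i)})\le I(\bar X_1^\ell;U_i|U_1^{i-1},Y_1^\ell)$. Summing over $i$ gives

$$\frac1\ell\sum_iA_{\mathcal H^{(i)}}(W^{(i)})\le A_{\mathcal H}(W). \tag{5}$$

If $\mathcal H$ is balanced, then (2) and conservation give the same inequality for $B$. We write $\mathcal H^s$ for the iterates of the maps $\mathcal H\mapsto\mathcal H^{(i)}$.

The next lemma uses a square-root potential, as in [12], [15].

**Lemma 6.** Let $g$ be any kernel. Let $\mathcal S$ be a family of balanced partitions, with maps $\mathcal H\mapsto\mathcal H^{(i)}$ from $\mathcal S$ to itself that preserve the number of blocks. Suppose that (5) holds, and that $\min_{\mathcal H\in\mathcal S}D_{\mathcal H}\le C\Delta_m$ for all channels. Then there are $C'$ and $\rho<1$ such that, for all $W$, $n$ and $\delta$,

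$$\mathbb P\Big[\min_{\mathcal H\in\mathcal S}D_{\mathcal H}(W_n)\ge\delta\Big]\le C'\rho^n/\sqrt\delta.$$

In particular, $g$ polarizes polynomially fast.

*Proof.* Put $\Phi(W)=\min_{\mathcal H\in\mathcal S}\big(\sqrt{A_{\mathcal H}(W)}+\sqrt{B_{\mathcal H}(W)}\big)$. By concavity, $\Phi(W_n)$ is a supermartingale.

Suppose that $\Phi=\Phi(W)>0$, and fix a minimizing $\mathcal H$ with values $A,B$. For $|s|=m$, let $A_s,B_s$ be the values for $(W^s,\mathcal H^s)$. Put $N=\ell^m$. The averages of $A_s$ and $B_s$ are at most $A$ and $B$, so $A_s\le NA$ and $B_s\le NB$.

By (2), some $s$ satisfies

$$|A_s-A|+|B_s-B|\ge\Delta_m(W)\ge\Phi^2/(2C).$$

Assume that $|A_s-A|\ge\Phi^2/(4C)$; the other case is symmetric. Then $A>0$. Since $\sqrt{A_s}+\sqrt A\le2\sqrt N\,\Phi$, we get $|\sqrt{A_s}-\sqrt A|\ge\Phi/(8C\sqrt N)$. For a uniform word $S$ of length $m$, therefore,

$$\sqrt A-\mathbb E\sqrt{A_S}\ \ge\ \frac{\mathbb E(\sqrt{A_S}-\sqrt A)^2}{2\sqrt A}\ \ge\ \frac{\Phi}{128C^2N^2}.$$

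Also $\mathbb E\sqrt{B_S}\le\sqrt B$. So $\mathbb E\Phi(W_n)$ shrinks by a fixed factor every $m$ steps. Since $\min D_{\mathcal H}\le\Phi^2$, Markov's inequality and Lemma 3 finish the proof. ∎

**Theorem 1.** For a systematic kernel of any size over any finite alphabet, the following are equivalent:

- (a) it is polarizing;
- (b) the capacities of its inert channels contain no nondegenerate interval;
- (c) it is strongly ergodic;
- (d) it polarizes polynomially fast.

*Proof.* Remark 1 gives (a)⇒(b), and Proposition 1 gives (b)⇒(c). For (c)⇒(d), apply Lemma 6 to the stable partitions, using Lemma 4(4), inequality (5) and Proposition 2. The implication (d)⇒(a) is immediate. ∎

In particular, every polarizing operation of [7], and hence every finite group and quasigroup, polarizes polynomially fast.

## IV. Polarizing Binary Kernels

Let $\mathcal X=\{0,1\}$, and let $g$ be any kernel, systematic or not. For $a\in\{0,1\}^k$, the *cell* $C_a$ is the set of all $g(u)$ with $u_1^k=a$. A *subcube* is a set defined by fixing some coordinates.

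**Theorem 2.** A binary kernel is polarizing if and only if some cell is not a subcube. In that case it polarizes polynomially fast. Otherwise every channel is inert.

*Proof.* Suppose that all cells are subcubes. Then $C_{a0}$ and $C_{a1}$ arise from $C_a$ by fixing one free coordinate $j$. Given $U_1^k=a$, the bit $U_{k+1}$ is $X_j$ or its complement, and it is independent of the other coordinates. So every channel is inert, and Remark 1 applies.

Otherwise, let $k$ be the largest length of a prefix whose cell is not a subcube. For every $a$ of length $k$, the sets $C_{a0}$ and $C_{a1}$ are disjoint subcubes. Some coordinate $j$ therefore takes opposite constant values on them. Hence

$$I(U_{k+1};Y_1^\ell|U_1^k=a)=I(W)+J(V_a,W').$$

Here $W'$ is $W$ with its inputs possibly exchanged, and $V_a$ is the channel from $U_{k+1}$ to the outputs other than $Y_j$. Fix $a$ such that $C_a$ is not a subcube, and put $J=J(V_a,W')$. Averaging over prefixes gives $J\le2^k\Delta_1(W)$.

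If $C_{a0}$ and $C_{a1}$ have the same free coordinates, then they differ in a fixed coordinate other than $j$. If not, each fixes a coordinate that is free in the other, because their dimensions agree. In both cases, for each $u\in\{0,1\}$ there are a coordinate $t\ne j$ and a bit $c$ such that:

- $x_t=c$ throughout $C_{a,1-u}$;
- $x_t\ne c$ on half or all of $C_{a,u}$.

Thus $Y_t$ has law $W(\cdot|c)$ under $1-u$. Under $u$, its law is the other row of $W$ or the average of the two rows. For $v,w\ge0$ we have $|\sqrt v-\sqrt{(v+w)/2}|\ge\frac14|\sqrt v-\sqrt w|$. Using (1),

$$I(V_a)\ge\tfrac1{32}(1-Z(W))\ge\tfrac1{64}I(W).$$

With $\epsilon=P_e(W)$, Lemma 1(1) gives $J\ge\epsilon I(W)/32$.

If $\epsilon>\frac18$, then $I(W)\le256J$. If $\epsilon\le\frac18$, then $\epsilon\le72J$ by (1). In this case apply Lemma 1(2), taking for $E_u$ the event that the ML decision based on $Y_t$ is $1-c$. It gives $H(W)\le652J$. In either case,

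$$\min\{I(W),H(W)\}\le652\cdot2^k\Delta_1(W).$$

Now apply Lemma 6 to the two partitions of $\{0,1\}$, with $\mathcal H^{(i)}=\mathcal H$. Their values of $D_{\mathcal H}$ are $I(W)$ and $H(W)$, and (5) holds with equality. ∎

## V. Exponent of a Polarizing Kernel

Following [7], call $\beta\ge0$ *achievable* if, for all $W$ and $\delta>0$,

$$\mathbb P\big[W_n\text{ is }(\delta,2^{-\ell^{\beta n}})\text{-easy}\big]\to1.$$

The *exponent* $E(g)$ is the supremum of the achievable values. In this section $g$ is systematic and polarizing.

**Definition 6.** For $d:\mathcal X^2\to[0,\infty]$, put

$$(\Theta_id)(u,u')=\min\sum_{j=1}^\ell d(x_j,x'_j).$$

The minimum is over $x=g(a,u,v)$ and $x'=g(a,u',v')$, with a common prefix $a\in\mathcal X^{i-1}$ and arbitrary suffixes $v,v'$.

For a stable $\mathcal H\ne\{\mathcal X\}$, let $d_\emptyset$ be the indicator of the separated pairs, and put $d_{si}=\Theta_id_s$. Let $\mu_s(\mathcal H)$ be the minimum of $d_s$ over the pairs separated by $\mathcal H^s$.

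**Lemma 7.** The function $d_s$ vanishes exactly on the pairs inside $\mathcal H^s$. Moreover, $\frac1n\log_\ell\mu_{S_1\cdots S_n}(\mathcal H)$ converges almost surely, and in mean, to a constant $E_{\mathcal H}$.

*Proof.* It suffices to prove the first assertion for one step. If $(\Theta_id_\emptyset)(u,u')=0$, then (4) puts $(u,u')$ inside $\mathcal H^{(i)}$. Conversely, suppose that $(u,u')$ is inside $\mathcal H^{(i)}$. Choose a common prefix, and choose $x_j=x_j'$ for $j>i$. Applying (4) at positions $i,i-1,\dots,1$ puts every $(x_j,x'_j)$ inside $\mathcal H$.

Thus $1\le\mu_s\le\ell^{|s|}$. The operators $\Theta_i$ are monotone and homogeneous, so

$$\mu_{st}(\mathcal H)\ge\mu_s(\mathcal H)\,\mu_t(\mathcal H^s).$$

Each map $\mathcal H\mapsto\mathcal H^{(i)}$ permutes the finite orbit of $\mathcal H$. Starting from a uniform point of this orbit, the successive partitions and indices form a stationary irreducible Markov chain. Kingman's subadditive ergodic theorem [17] gives convergence to a constant. Every starting point has positive probability, so the same limit holds when we start from $\mathcal H$. ∎

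**Theorem 3.** The exponent of a polarizing systematic kernel is

$$E(g)=\min\{E_{\mathcal H}:\ \mathcal H\text{ stable},\ \mathcal H\ne\{\mathcal X\}\}.$$

*Proof.* Put $\lambda_W(x,x')=-\log Z(W_{x,x'})$. We use the estimate underlying [10, Lemma 21]. Expand $Z(W^{(i)}_{u,u'})$, and bound the square root of the sum over $v,v'$ below by one term and above by the sum of the square roots. With $c=(\ell-1)\log q$, this gives

$$\Theta_i\lambda_W-c\ \le\ \lambda_{W^{(i)}}\ \le\ \Theta_i\lambda_W+c. \tag{6}$$

*Achievability.* Let $0\le\beta<\beta'<\min E_{\mathcal H}$, and fix $\delta,\epsilon>0$. By Lemma 7, there is a $K$ such that, for each stable $\mathcal H\neq\{\mathcal X\}$,

$$c\sum_{t\ge1}1/\mu_{S_1\cdots S_t}(\mathcal H)\le K-1$$

with probability at least $1-\epsilon$. By (1) and Lemma 2, there is an $\eta\in(0,\epsilon\delta)$ such that $D_{\mathcal H}(V)<\eta$ implies $\lambda_V\ge Kd_\emptyset$.

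For such a channel $V$, induction using (6) gives, on the event above,

$$\lambda_{V_n}\ \ge\ \Big(K-c\sum_{t\le n}1/\mu_{S_1\cdots S_t}\Big)d_{S_1\cdots S_n}\ \ge\ d_{S_1\cdots S_n}.$$

By (5), its analogue for $B$, and Markov's inequality, $D_{\mathcal H^{S_1\cdots S_n}}(V_n)<\delta$ with probability at least $1-\epsilon$. Lemma 3 now shows that $V_n$ is $(\delta,q^22^{-\ell^{\beta'n}})$-easy with probability at least $1-2\epsilon-o(1)$. This also holds for $\mathcal H=\{\mathcal X\}$, where there are no separated pairs.

By Lemma 6, for a large fixed $n_0$ the channel $V=W_{n_0}$ satisfies $D_{\mathcal H}(V)<\eta$ for some stable $\mathcal H$, with probability at least $1-\epsilon$. Since $\epsilon$ is arbitrary, $\beta$ is achievable. The same argument without the distance estimate shows that $\beta=0$ is always achievable.

*Converse.* Fix a stable $\mathcal H$ with $L\ge2$ blocks. Let $W$ reveal the block of its input with probability $1-\epsilon$ and erase otherwise. Then $B_{\mathcal H}(W)=0$, so $B_{\mathcal H^s}(W^s)=0$ for all $s$. In other words, letters in one block of $\mathcal H^s$ have identical rows in $W^s$. Together with (6), this gives by induction

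$$\lambda_{W^s}\le\big(\log(1/\epsilon)+c|s|\big)\,d_s.$$

We have $I(W_n)\le\log L$ and $\mathbb EI(W_n)=(1-\epsilon)\log L$. So $I(W_n)\ge(1-2\epsilon)\log L$ with probability at least $\frac12$. On this event, if $\epsilon$ and $\delta$ are small, any code witnessing $\delta$-easiness has exactly $L$ letters.

Such a code either meets one block twice or meets every block. In both cases it contains two letters with $\lambda_{W_n}\le O(n)\mu_{S_1\cdots S_n}$. By (1), its error probability is at least $\frac1{2L}2^{-O(n)\mu_{S_1\cdots S_n}}$. Lemma 7 then excludes every $\beta>E_{\mathcal H}$. ∎

We now prove Nasser's conjecture. For an operation $*$, write $E_*$ for the exponent, write $-,+$ for the indices $1,2$, and let $x/v$ be the solution $u$ of $u*v=x$.

**Theorem 4.** A polarizing operation has exponent $\frac12$ if and only if it is a quasigroup operation. Every other polarizing operation has exponent strictly less than $\frac12$.

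*Proof.* Quasigroups have exponent $\frac12$ by [7, Corollary 2]. Suppose that $*$ is polarizing but not a quasigroup operation. Then $w*z=w*z'$ for some $w$ and some $z\ne z'$. The distances associated with the partition into singletons satisfy

$$\begin{aligned}d_{s-}(u,u')&=\min_{v,v'}\big[d_s(u*v,u'*v')+d_s(v,v')\big],\\ d_{s+}(u,u')&=d_s(u,u')+\min_vd_s(v*u,v*u').\end{aligned}$$

Let $R_0\subset\mathcal X^2$ consist of the diagonal and the pair $(z,z')$. Put

$$R_{t+1}=\{(x/v,x'/v'):\ (x,x'),(v,v')\in R_t\}.$$

Every $R_t$ contains the diagonal. Fix a letter $v_0$, and let $r$ be the order of the permutation $x\mapsto x/v_0$. The set $R_{t+1}$ contains the image of $R_t$ under this permutation. So $|R_t|$ is nondecreasing and $R_t\subset R_{t+r}$. Hence there is a multiple $m$ of $r$ such that $R_{t+r}=R_t$ for all $t\ge m$, and $(z,z')\in R_m$.

For $t\ge m$ and $(v,v')\in R_t$, the injection $(x,x')\mapsto(x/v,x'/v')$ from $R_t$ to $R_{t+1}$ is onto, since these sets have equal sizes. Therefore

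$$(u,u')\in R_{t+1},\ \ (v,v')\in R_t\quad\Longrightarrow\quad(u*v,u'*v')\in R_t. \tag{7}$$

Let $|s|^-$ be the number of minus signs in $s$, and let $M_s$ be the maximum of $d_s$ on $R_{m+|s|^-}$. This set is larger than the diagonal, so $\mu_s\le M_s$. Taking $v=v'$ in (7), and then taking $u=u'$, gives respectively

$$M_{s-}\le M_s,\qquad M_{s+}\le2M_s. \tag{8}$$

Suppose that $r$ divides $|s|^-$. Append $m+1$ plus signs to $s$. The distance between $z$ and $z'$ does not change, because $w*z=w*z'$. So the distance is still at most $M_s$ throughout $R_0$. Now append $m$ minus signs. Each of them at most doubles the maximum as we pass from $R_t$ to $R_{t+1}$. The resulting word has $M\le2^mM_s$, which is half of what (8) allows.

Divide the random word into blocks of length $L=2m+r$. Whatever precedes a block, one of its $2^L$ values realizes this saving. That value consists of fewer than $r$ minus signs making $|s|^-$ divisible by $r$, then the word just described, then further minus signs. So $\mathbb E\log M$ increases by at most $L/2-2^{-L}$ per block. Theorem 3 gives

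$$E_*\le\frac12-\frac1{L2^L}.\qquad∎$$

The gap below $\frac12$ is not uniform in the alphabet size, as the following example shows.

**Example 1.** Every rational number in $(0,\frac12)$ is the exponent of a polarizing operation. Let $1\le k<M$ and $\mathcal X=\mathbb F_2^M$. Let $T$ be the cyclic shift, let $\pi$ be the projection onto the first $k$ coordinates, and put $u*v=T^{-1}u+\pi v$.

The elements of $\Gamma$ are pairs of affine maps with a common linear part $T^t$. So $(z,z')$ masks $(x,x')$ exactly when $x+x'=T^{-t}\pi T^t(z+z')$ for some $t$. Products of these projections include the projection onto each single coordinate. By Remark 2, the operation is polarizing. Its stable partitions are the coset partitions of coordinate subspaces.

The kernel acts separately on $M$ binary tracks, each of which advances one position at every minus step. It acts as Arıkan's kernel on a track in the first $k$ positions, and as the identity on the others. Hence $\mu_s=\min_j2^{n_j(s)}$, where $j$ ranges over the tracks outside the subspace, and $n_j(s)$ counts the plus steps taken while track $j$ is in the first $k$ positions. Almost surely $n_j/n\to k/(2M)$. Thus $E_*=k/(2M)$.

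## VI. Polarization Theory for Arbitrary Kernels

### A. A necessary and sufficient condition

We identify a channel with the law of its posterior, its Blackwell measure, as in Nasser's treatment of group operations [18]. Let $\mathcal M$ be the set of all probability measures on the simplex over $\mathcal X$ whose mean is uniform. Each is a channel, possibly with infinitely many outputs. Put $\omega(W,W')=\min\mathbb E\|p-p'\|_1$, the minimum being over couplings of the posteriors. Then $(\mathcal M,\omega)$ is compact, and channels with finitely many outputs are dense.

The maps $I$ and $W\mapsto W^{(i)}$ are continuous. For the latter, note that the average of a continuous function of the new posterior depends continuously on $p_1,\dots,p_\ell$. Likewise, $I(W_{\mathcal B})$ is jointly continuous in $W$ and the law of $\mathcal B$. Consequently, for each $\delta$, all channels within some fixed distance of a $\delta$-easy channel are $2\delta$-easy.

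**Definition 7.** A nonempty closed subset of $\mathcal M$ is *invariant* if it is mapped into itself by every map $W\mapsto W^{(i)}$. A channel is *recurrent* if it belongs to a minimal invariant set. It is *easy* if it is $\delta$-easy for every $\delta>0$.

Recurrent channels are inert. Indeed, by conservation, the maximizers of $I$ on an invariant set form an invariant set.

**Lemma 8.** For every $\delta>0$ there is an $\eta>0$ such that $\omega(W,W')<\eta$ implies $\mathbb E\,\omega(W_n,W'_n)<\delta$ for all $n$. Both processes use the same indices.

*Proof.* Let $\nu$ be an optimal coupling. Define a channel $V$ as follows. The input $x$ and the output $(p,p')$ have joint weight $\min\{p(x),p'(x)\}\,\nu(dp,dp')$. The remaining mass of $x$ goes to an output that reveals $x$.

The channel $W$ is degraded from $V$. On output $(p,p')$, return $p$. When $x$ is revealed, draw $(p,p')$ with weight proportional to $(p(x)-p'(x))^+\nu$ and return $p$. This coupling gives $\omega(V,W)\le2\omega(W,W')$. By uniform continuity, $I(V)-I(W)$ is small when $\eta$ is small.

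Synthetic channels inherit degradation. Pinsker's inequality, concavity and conservation therefore give

$$\mathbb E\,\omega(V_n,W_n)\le\mathbb E\sqrt{2\big(I(V_n)-I(W_n)\big)}\le\sqrt{2\big(I(V)-I(W)\big)}.$$

The same argument applies to $W'$. ∎

The rest of the argument is the usual one for equicontinuous Markov chains.

**Theorem 5.** An arbitrary kernel is polarizing if and only if all its recurrent channels are easy.

*Proof.* Let $\mathcal R$ be the set of recurrent channels. Fix $\delta$, and take $\eta$ from Lemma 8. For each $W$, the closure of $\{W^s\}$ is invariant, so it contains a minimal invariant set. Hence $\omega(W^s,\mathcal R)<\eta$ for some $s$. By compactness, the length of $s$ can be bounded independently of $W$.

The process therefore comes within $\eta$ of $\mathcal R$ almost surely. From then on, its expected distance from $\mathcal R$ stays below $\delta$ by Lemma 8. Thus $\omega(W_n,\mathcal R)\to0$ in probability. If all recurrent channels are easy, the kernel is polarizing.

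Conversely, let $V$ be recurrent and not $\delta$-easy. Choose $\eta$ so that no channel within $2\eta$ of $V$ is $\delta/2$-easy. By minimality and compactness, there is a $k$ such that every channel in the minimal set of $V$ has a descendant within $\eta$ of $V$, at depth at most $k$. Hence, for every $n$,

$$\sum_{j=0}^k\mathbb P[\omega(V_{n+j},V)<\eta]\ge\ell^{-k}.$$

By Lemma 8, some channel $W$ with finitely many outputs satisfies $\mathbb P[\omega(W_n,V_n)\ge\eta]\le\ell^{-k}/(2k+2)$ for all $n$. Then $\sum_{j=0}^k\mathbb P[W_{n+j}\text{ is not }\delta/2\text{-easy}]\ge\ell^{-k}/2$ for all $n$. So the kernel is not polarizing. ∎

### B. Isolated obstructions

A systematic or binary kernel that fails to polarize has an interval of inert erasure-type channels. One might hope that this holds for every kernel, which would extend the method of [7] to the whole problem. It does not.

**Theorem 6.** From any nonzero $P\in\mathbb Z[t]$ one can construct a kernel $g_P$, whose letters contain a distinguished bit, with the following properties.

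1. Its inert channels have only finitely many capacities.
2. Over its inert channels, the conditional entropy of the distinguished bit given the output takes exactly the values $0$, $1$ and the roots of $P$ in $(0,1)$.
3. It is polarizing if and only if $P$ has no root in $(0,1)$.

*Proof.* Write $t(1-t)P(t)=\kappa\sum_{k=1}^r(\alpha_k-\alpha'_k)t^k$, where $\kappa>0$ and $\alpha\ne\alpha'$ are rational probability vectors. For $1\le k\le r$, define a bijection of $\mathbb F_2^r$ by

$$\phi_k(\xi)=(\xi_1+\xi_r,\dots,\xi_{k-1}+\xi_r,\ \xi_k,\dots,\xi_r).$$

For a binary-input channel $V$, let $V^{\alpha,i}$ be the $i$-th synthetic channel of the kernel $\phi_k^{-1}$, where $k$ has law $\alpha$ and is revealed to the receiver. We need two facts.

(F1) If $V$ is a binary erasure channel (BEC) with erasure probability $\theta$, then every $V^{\alpha,i}$ is a BEC. Their erasure probabilities average to $\theta$, and the last one is $\sum_k\alpha_k\theta^k$.

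(F2) If $\alpha_1<1$, then $\frac1r\sum_iZ(V^{\alpha,i})<Z(V)$ unless $V$ is a BEC.

The first fact is immediate. For the second, note that $\phi_k$ is a chain of $k-1$ Arıkan steps, the first acting on two copies of $V$. Assign to a posterior $p$ the value $z=2\sqrt{p(0)p(1)}$, whose mean is $Z$. An Arıkan step turns independent values $z,z'$ into values with expected sum $\sqrt{z^2+z'^2-z^2z'^2}+zz'$. This is at most $z+z'$, with equality only if $zz'(1-z)(1-z')=0$. Equality in the first step therefore forces a BEC.

*Construction.* A letter consists of a *coin* in $\mathbb Z_M$ and $2r$ bits, labelled $0,1,\dots,r,1',\dots,(r-1)'$. We put $r'=r$, and we distinguish bit $0$. The coin and the bits are the *fields* of the letter. Take $M$ to be $r$ times a common denominator of $\alpha$ and $\alpha'$.

The kernel consists of the following blocks, which act on disjoint groups of inputs. Its synthetic channels are those of the blocks. We describe $u$ in terms of $x$.

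- **Type A**, one block for each coin value $c$ and each letter $v$. Put $u_2=x_2$. Put $u_1=x_1+v$ if the coin of $x_2$ is $c$, and $u_1=x_1$ otherwise.
- **Type B**, one block of size $2r+1$. Number the fields modulo $2r+1$. Field $f$ of $u_i$ is field $f$ of $x_{i+f}$.
- **Type C**, one block with inputs $x_0,\dots,x_{2r}$. Put $u_0=x_0$, and use its coin to generate independent variables $k\sim\alpha$ and $e$ uniform modulo $r$. Let $\xi_j$ be bit $0$ of $x_{r+j}$. For $1\le i\le r$, obtain $u_i$ from $x_i$ by overwriting bit $i$ with entry $i$ of $\phi_k(\xi)$. For $1\le j\le r$, obtain $u_{r+j}$ from $x_{r+j}$ by overwriting bit $0$ with bit $i$ of $x_i$, where $i\equiv j+e\pmod r$.
- **Type C′**, the same block with $\alpha'$ and the bits $1',\dots,r'$.

Call a channel a *product* if it reveals the coin and sends the bits through independent channels $V_\lambda$. The synthetic channels of a product under the type C block are of three kinds:

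- the product itself;
- the product with $V_i$ replaced by $V_0^{\alpha,i}$, for $1\le i\le r$;
- the product with $V_0$ replaced by the mixture $\frac1r\sum_{i=1}^rV_i$.

The same description holds for type C′.

*Inert channels.* Let $W$ be inert. In each type A block,

$$I(X_2;U_1|Y_1,Y_2)=H(W^{(1)})-H(W)=0.$$

If the output of $W$ does not determine the coin, this forces almost every posterior to be invariant under all translations. Then $W$ is useless.

Assume instead that the output determines the coin. The first synthetic channel of the type B block is the product of the marginal channels of $W$. It is inert. So $H(W)=\sum_\lambda\theta_\lambda$, where $\theta_\lambda$ is the conditional entropy of bit $\lambda$.

Among the inert products with these same values $\theta_\lambda$, choose one minimizing $Z(V_0)$. This is possible by compactness. Each replacement listed above changes one factor and preserves inertness and capacity. It therefore preserves all the $\theta_\lambda$.

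Replace $V_1,\dots,V_r$ in turn, and then replace $V_0$. The new factor for bit $0$ is $\frac1r\sum_iV_0^{\alpha,i}$. The same can be done with $\alpha'$. Since $\alpha\ne\alpha'$, one of them has first entry less than $1$. Minimality and (F2) force $V_0$ to be a BEC.

By (F1), every $\theta_\lambda$ is now a function of $\theta_0$. The shared bit $r=r'$ gives

$$\sum_k\alpha_k\theta_0^k=\theta_r=\sum_k\alpha'_k\theta_0^k.$$

Hence $\theta_0$ is $0$, $1$ or a root of $P$. This proves 1) and one inclusion in 2).

If $\theta_0\in\{0,1\}$, then all the $\theta_\lambda$ equal $\theta_0$. In that case $W$ is perfect or reveals exactly the coin. So if $P$ has no root in $(0,1)$, every inert channel is easy by Lemma 3, and $g_P$ is polarizing by Theorem 5.

*Roots give obstructions.* Let $\theta\in[0,1]$ be a root of $t(1-t)P(t)$. Form the product $W$ in which $V_0$ is a BEC with erasure probability $\theta$, $V_i=V_0^{\alpha,i}$, and $V_{i'}=V_0^{\alpha',i}$. The two definitions of $V_r$ agree.

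Every synthetic channel equals $W$ in $\mathcal M$. For type A this holds because the coin is known and the posterior law is translation invariant. For type B it holds by independence, and for types C and C′ by (F1). So $W$ is inert, which completes 2).

If $0<\theta<1$, then $I(W)>\log M$. For small $\delta$, a code witnessing $\delta$-easiness would have $L>M$ letters, two of which share a coin. These two letters are indistinguishable when all bits are erased. Therefore

$$I(W_{\mathcal B})\le\log L-\frac2q\prod_\lambda\theta_\lambda,$$

and the product is positive. So $W$ is not easy, and $g_P$ is not polarizing. ∎

For example, when $P(t)=t^2+t-1$, the kernel fails to polarize, yet every inert channel that is not easy has conditional entropy $(\sqrt5-1)/2$ on the distinguished bit.

## VII. Conclusion

For systematic kernels and for binary kernels, polarization is decided by a finite test, and it is always polynomially fast. The exponent of a systematic kernel is a growth rate of distances, and among binary operations only quasigroups attain $\frac12$.

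For nonsystematic kernels on three or more letters, our answer is less explicit. Theorem 5 is a necessary and sufficient condition, but it is not a finite test. Theorem 6 shows that any such test must detect isolated obstructions located at arbitrary real algebraic numbers in $(0,1)$. We do not know whether polarization is decidable for all kernels, or whether every polarizing kernel polarizes polynomially fast.

## Appendix: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Given $Y'$, let $p\le\frac12$ be the posterior probability of the less likely value $u$ of $\xi$. Then $\mathbb Ep=P_e(V')$. The mutual information of $V$ is concave in the prior and vanishes at both endpoints. At the present prior it is therefore at least $2pI(V)$. Averaging proves 1).

For 2), let $Q$ be the law of $Y$ given $Y'$, so that $Q(E_u)\le p+2\epsilon$. The mutual information at this prior is at least $p\,D(V(\cdot|u)\|Q)$. Data processing through the event $E_u$ bounds this below by $p\big(\frac14\log\frac1{p+2\epsilon}-1\big)$. Hence

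$$\mathbb E\Big[p\log\frac1{p+2\epsilon}\Big]\le4J+4\epsilon.$$

The binary entropy function satisfies

$$h(p)\le p\log\frac ep\le p\log\frac1{p+2\epsilon}+(p+2\epsilon)\log e.$$

Thus $H(V')\le4J+(4+3\log e)\epsilon\le4J+9\epsilon$. ∎

*Proof of Lemma 2.* For the lower bound on $A_{\mathcal H}$, condition on the function of $X$ that identifies $x$ with $x'$ and is otherwise injective.

For the upper bound, put $\psi(v,w)=(v+w)h(v/(v+w))$. Averaging over the posterior $p$ gives $\mathbb E\psi(p(x),p(x'))=\frac2qH(W_{x,x'})$. Let $x^*$ be a most likely letter under $p$, and let $K$ be its block. The entropy of $\bar X$ under $p$ is at most $\sum_{x\notin K}p(x)\log(e/p(x))$. Since $p(x^*)\ge\max\{p(x),1/q\}$,

$$\psi(p(x),p(x^*))\ge p(x)\max\Big\{1,\log\frac1{qp(x)}\Big\}.$$

So each term of that sum is at most $(1+\log(eq))\,\psi(p(x),p(x^*))$. Sum over all separated pairs and average.

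For $B_{\mathcal H}$, write $W_x$ for the row of $x$, and let $\bar W$ be the average row in its block $K$. By convexity, $(W_x-\bar W)^2\le|K|^{-1}\sum_{x'\in K}(W_x-W_{x'})^2$. Also $\bar W\ge(W_x+W_{x'})/|K|$ for $x'\ne x$ in $K$. Bounding divergence by $\chi^2$-divergence gives

$$D(W_x\|\bar W)\le(\log e)\sum_{x'\in K}\sum_y\frac{(W_x(y)-W_{x'}(y))^2}{W_x(y)+W_{x'}(y)}\le4(\log e)\sum_{x'\in K}\big(1-Z(W_{x,x'})\big).$$

The average of the left side over $x$ is $B_{\mathcal H}(W)$. ∎
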